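\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\def \RR {\mathbb R}
\def \eps {\varepsilon}
\def \Ric {\mathrm{Ric}}
\def \div {\mathrm{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp continuity and monotonicity for the value distribution of Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag showed that a Laplace eigenfunction $f$ on a compact manifold has a continuous, unimodal value distribution density under the weight $|\nabla f|^2$. We strengthen both conclusions. First, we find a dimension-free modulus of continuity for this density. Under non-negative Ricci curvature it is exact, and the sine function is extremal. Second, for every $p \geq 3$, the density under the weight $|\nabla f|^p$ is monotone on each side of the origin once divided by $|t|^{(p-2)^2/(p-1)}$. This holds for all but finitely many eigenvalues of any closed manifold, and the exponent is optimal. We also show that Klartag's density need not be concave, even on the round sphere, and we give a monotonicity formula for level sets of arbitrary harmonic functions.
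\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, $n$-dimensional Riemannian manifold without boundary, with volume measure $\sigma$. Fix $K \geq 0$ with $\Ric \geq -K$, and let $f$ be a non-constant function with $\Delta f = -\lambda f$. For $p \geq 2$ put
$$ \psi_p(t) = \int_{Z_t} |\nabla f|^{p-1}, \qquad Z_t = \{ f = t \}. $$
By the coarea formula, $\psi_p$ is the un-normalized {\it value distribution density} of $f$ under the measure $|\nabla f|^p d\sigma$. The main theorem of Klartag \cite{K} states that $\psi = \psi_2$ is continuous, strictly increasing on $[\inf f, 0]$ and strictly decreasing on $[0, \sup f]$. It is also noted in \cite{K} that $\psi$ is absolutely continuous.

\medskip That theorem puts no limit on how abruptly $\psi$ may drop, and it concerns one power of the gradient. For $f = \sin(2\pi x_1)$ on the flat torus $\RR^n / \mathbb Z^n$, the density is the semicircle $4\pi\sqrt{1-t^2}$, which has square-root singularities. Our first result says that, under non-negative Ricci curvature, nothing is steeper than this example. For a Borel set $S \subseteq (0,\infty)$ write $\ell(S) = \int_S dt/t$.

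\begin{theorem} \label{thm_mod}
For every Borel set $S \subseteq (0,\infty)$,
\begin{equation} \label{eq_main}
\int_{S \cup (-S)} |\psi'(t)| \, dt \; = \; \lambda \int_{\{ |f| \in S \}} |f| \; \leq \; \frac{\lambda + K}{\sqrt{\lambda}} \, \sqrt{1 - e^{-2\ell(S)}} \int_M |\nabla f|.
\end{equation}
When $K = 0$, equality holds for $f = \sin(2\pi x_1)$ and $S = [t,1]$, for every $t \in (0,1)$. Conversely, if $K = 0$ and equality holds for some $S$ with $0 < \ell(S) < \infty$, then $|\nabla f|^2 + \lambda f^2$ is constant.
\end{theorem}

For instance, normalize $\sigma(M) = \int f^2 d\sigma = 1$. Then $\bar\psi = \psi/\lambda$ is a probability density, $\int |\nabla f| \leq \sqrt\lambda$, and
$$ 0 \leq \bar\psi(t_1) - \bar\psi(t_2) \leq \left( 1 + \frac{K}{\lambda} \right) \sqrt{1 - \frac{t_1^2}{t_2^2}} \qquad \qquad (0 < t_1 < t_2). $$
For one fixed $f$, H\"older continuity of order $1/2$ away from the origin also follows from van der Corput's sublevel set lemma. The point of (\ref{eq_main}) is that its constant is exact for $K = 0$, and involves neither the dimension nor any geometric quantity other than $K$.

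\medskip Here are two more consequences. Along any sequence of manifolds and normalized eigenfunctions with $K/\lambda$ bounded, every weak limit of the value distributions under $\sigma$ is absolutely continuous on $\RR \setminus \{0\}$. Also, the case $S = (0,\infty)$ is the sharp reverse Bernstein inequality
\begin{equation} \label{eq_L1}
\sqrt{\lambda} \int_M |f| \leq \int_M |\nabla f| \qquad \qquad (\Ric \geq 0).
\end{equation}

Our second result extends the unimodality to higher powers of the gradient.

\begin{theorem} \label{thm_p}
Let $p \geq 3$, and assume that $4\lambda \geq K \max\{n-1, 8\}$. Then the function
\begin{equation} \label{eq_mono}
t \mapsto |t|^{-\gamma_p} \int_{Z_t} |\nabla f|^{p-1}, \qquad \qquad \gamma_p = \frac{(p-2)^2}{p-1},
\end{equation}
is strictly increasing on $(\inf f, 0)$ and strictly decreasing on $(0, \sup f)$. With any exponent smaller than $\gamma_p$, the conclusion fails for some spherical harmonic on a round sphere of high dimension.
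\end{theorem}

Since $\gamma_2 = 0$, Klartag's theorem is the member $p=2$ of this family. The hypothesis on $\lambda$ is void if $\Ric \geq 0$, and in general it excludes finitely many eigenvalues. For $p \geq 4$ the proof needs only $\lambda \geq (n-1)K/4$, which is the bottom of the spectrum of the hyperbolic space with $\Ric = -K$. We do not know what happens for $2 < p < 3$, nor the best exponent in a fixed dimension.

\medskip By analogy with the isoperimetric profile, it is suggested in \cite{K} that $\psi$ may enjoy some form of concavity under geometric assumptions. Concavity and log-concavity, in $t$ or in $\log t$, fail already on round spheres. There is, however, a second-order inequality for $\psi_3$.

\begin{proposition} \label{prop_conc}
\begin{enumerate}
\item[(i)] For each $n \geq 2$ there is a spherical harmonic on $S^n$ for which $\psi$ is not locally Lipschitz in $(0, \sup f)$. Hence no smooth, invertible changes of the variables $t$ and $\psi$ make it concave there.
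\item[(ii)] If $\Ric \geq 0$, then $t \mapsto \psi_3(t) - \lambda t \int_{\{ f > t \}} |\nabla f|$ is convex on $\RR$.
\end{enumerate}
\end{proposition}

Versions of Theorems \ref{thm_mod} and \ref{thm_p} with weights and boundary appear in Section \ref{sec_bd}. Finally, \cite{K} proves a monotonicity formula for homogeneous harmonic polynomials and asks for one that covers general harmonic functions. Such a formula exists if the Green function $G_r(x) = \int_{|x|}^r s^{1-n} ds$ of the ball is inserted. For $n \geq 2$ set
$$ \kappa_n = \frac{4}{|S^{n-1}|} \int_{S^{n-1} \cap \{ x_1 < 0 \}} |x - e_1|^{-n}, \qquad \text{so that} \quad \kappa_2 = \frac{2}{\pi}, \quad \kappa_3 = \sqrt{2} - 1. $$

\begin{theorem} \label{thm_harm}
Let $u$ be a non-constant harmonic function in $B(0,R) \subseteq \RR^n$ and let $t \in \RR$. Then
$$ r \mapsto r^{-\kappa_n} \int_{\{ u = t \} \cap B(0,r)} G_r |\nabla u| $$
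is non-decreasing in $(0,R)$. The exponent $\kappa_n$ cannot be increased, and if $G_r$ is omitted then no positive exponent works.
\end{theorem}

Let us describe the closest earlier work besides \cite{K}. Monotonicity formulas for powers of the gradient along level sets of {\it harmonic} functions were derived from Bochner's formula by Colding \cite{C}, Colding and Minicozzi \cite{CM}, and Agostiniani, Fogagnolo and Mazzieri \cite{AFM}; see Manea \cite{Ma} for positive curvature. We borrow from these works the use of vector fields with signed divergence.

\medskip The comparison of eigenfunctions with one-dimensional models is due to Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. Their gradient estimates bound $|\psi'|/\psi$ from below, whereas Theorem \ref{thm_mod} bounds $|\psi'|$ from above. Damascelli and Sciunzi \cite{DS} used the differentiated equation to control the set where a gradient is small. Inequality (\ref{eq_L1}) with a worse constant follows from Ledoux's semigroup argument \cite{L}; see also Imekraz and Ouhabaz \cite{IO}. Theorem \ref{thm_harm} is a dual form of the harmonic Schwarz lemma, and $\kappa_n$ is Kalaj's constant \cite{Ka}.

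\medskip Integrals over hypersurfaces are with respect to $(n-1)$-dimensional Hausdorff measure, and integrals over subsets of full dimension are with respect to $\sigma$. We write $x_+ = \max\{x,0\}$. Multiplying the metric by $\lambda$ replaces $\lambda$ by $1$ and $K$ by $K/\lambda$, so we assume $\lambda = 1$ in the proofs unless stated otherwise.

\section{Vector fields built from an eigenfunction}
\label{sec_vf}

Write $y = |\nabla f|$ and $M_* = \{ y > 0 \}$. The Hessian of $f$ vanishes almost everywhere on the critical set, and hence so does $f = -\Delta f$. On $M_* \cap \{ f \neq 0 \}$ we use the notation
$$ F = |f|, \qquad v = \log F, \qquad z = \frac{y}{F}, \qquad N = \frac{\nabla F}{y}, \qquad \eta = \langle \nabla z, N \rangle. $$
Thus $\nabla v = zN$ and $\nabla y = F(\nabla z + z^2 N)$. Put $D = \Delta y + (1+K) y$. In an orthonormal basis with $e_1 = N$ we have $|\nabla y|^2 = \sum_j f_{1j}^2$, so Bochner's formula gives
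\begin{equation} \label{eq_boch}
y D \; \geq \; |\nabla^2 f|^2 - |\nabla y|^2 \; = \; \sum_{i \geq 2} \sum_{j \geq 1} f_{ij}^2 \; \geq \; 0.
\end{equation}
Moreover $\sum_{i \geq 2} F_{ii} = -F - \langle \nabla y, N \rangle = -F(\eta + z^2 + 1)$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{eq_kato}
(n-1) \, y D \geq F^2 (\eta + z^2 + 1)^2.
\end{equation}

The next lemma allows us to ignore the critical set.

\begin{lemma} \label{lem_div}
Let $G$ be either $M$ or $\{ t_1 < f < t_2 \}$, where $t_1, t_2$ are regular values, possibly outside the range of $f$. Let $X = b \nabla y + \alpha \nabla f$ be a locally Lipschitz vector field on $\overline{G} \cap M_*$, with $b \geq 0$ and $\alpha$ bounded. If $\div X \geq h$ almost everywhere, with $h$ bounded from below, then
$$ \int_{G \cap M_*} h \leq \int_{\partial G} \langle X, \nu \rangle, $$
where $\nu$ is the outer unit normal.
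\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\zeta_\eps = \zeta(y/\eps)$. Since $|\nabla y| \leq |\nabla^2 f|$ is bounded, there is a constant $C_1$ independent of $\eps$ with
$$ \langle \nabla \zeta_\eps, X \rangle = \eps^{-1} \zeta'(y/\eps) \left( b |\nabla y|^2 + \alpha \langle \nabla y, \nabla f \rangle \right) \geq -C_1 1_{\{ 0 < y < 2\eps \}}. $$
Apply the divergence theorem to $\zeta_\eps X$, let $\eps \to 0$, and use Fatou's lemma.
\end{proof}

\begin{lemma} \label{lem_ac}
For $p \geq 2$ the function $\psi_p$ is absolutely continuous, and for almost every $t$,
\begin{equation} \label{eq_der}
\psi_p'(t) = \int_{Z_t} \left( (p-2) y^{p-4} \langle \nabla y, \nabla f \rangle - t y^{p-3} \right).
\end{equation}
\end{lemma}

\begin{proof}
For any $t$, apply the divergence theorem to $\zeta_\eps y^{p-2} \nabla f$ in $\{ f > t \}$. The term containing $\nabla \zeta_\eps$ is bounded and is supported in $\{ 0 < y < 2\eps \}$. In the limit we obtain
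$$ \psi_p(t) = -\int_{\{ f > t \} \cap M_*} \div(y^{p-2} \nabla f), $$
with a bounded integrand. Now use the coarea formula on $M_*$.
\end{proof}

For $p = 2$, formula (\ref{eq_der}) and the coarea formula give the equality in (\ref{eq_main}).

\section{The modulus of continuity}
\label{sec_mod}

By monotonicity in $S$, it suffices to prove (\ref{eq_main}) when $\ell = \ell(S) \in (0,\infty)$. Define $\theta_0 \in (0,\pi/2)$ and two constants by
$$ \cos \theta_0 = e^{-\ell}, \qquad k = \sin \theta_0 = \sqrt{1 - e^{-2\ell}}, \qquad c = \frac{\cos^2 \theta_0}{k}. $$
We shall construct a vector field whose divergence is at least $F 1_S(F) - (1+K) k y$. The formulas below are chosen so that no estimate loses anything for the sine function.

\medskip Write $z = \tan \theta$ with $\theta \in (0,\pi/2)$. A dot denotes differentiation in $\theta$ and a prime differentiation in $z$. Set
$$ C(\theta) = \frac{1}{k} \int_0^\theta (k^2 - \sin^2 \phi)_+ \, d\phi, \qquad E(\theta) = 2c \int_{\min\{\theta,\theta_0\}}^{\theta_0} \frac{d\phi}{\cos^3 \phi}, $$
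$$ \beta = k - \frac{C}{\sin \theta}, \qquad \qquad a_0 = E + \frac{C \cos \theta}{\sin^2 \theta} - \frac{\dot C}{\sin \theta \cos^2 \theta}. $$
Then $\beta$ is $C^1$-smooth, with $\dot\beta = (1+z^2)\beta' = (C \cos\theta - \dot C \sin\theta)/\sin^2\theta$. We have the two identities
\begin{equation} \label{eq_id}
a_0 + (k - \beta) z - (1+z^2)^2 \beta' = E, \qquad \qquad z a_0' = -(z^2+2) \beta'.
\end{equation}
The first follows by substitution. After differentiating $a_0$, the second reduces to
$$ \dot E = \frac{\ddot C}{\sin\theta \cos^2\theta} + \frac{2 \dot C}{\cos^3\theta}, $$
where both sides equal $-2c/\cos^3\theta$ for $\theta < \theta_0$ and vanish for $\theta > \theta_0$. Note that $\beta \to 0$ and $\beta' = O(z)$ as $z \to 0$, while $a_0 = C(\theta_0)\sqrt{1+z^2}/z^2$ for $\theta \geq \theta_0$. In particular, $a_0$ is bounded and $C^1$-smooth.

\medskip Define $\phi_1 = \phi_1(\theta) \in (0,\theta_0]$ by $\sin \phi_1 = \min\{ c z^2, k \}$. Observe that $c z^2 \leq k$ exactly when $\theta \leq \theta_0$.

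\begin{lemma} \label{lem_beta}
For every $\theta$ we have $-\log \cos \phi_1 \leq z^2 \dot\beta$. Consequently $\beta' > 0$ and $0 < \beta < k$.
\end{lemma}

\begin{proof}
We use the elementary bound $-\log\cos\phi \leq \frac12 \sin\phi \tan\phi$. Inserting a factor $\cos\phi$ into the integral defining $C$, we get
$$ k C(\theta) \geq k^2 \sin\theta - \tfrac13 \sin^3\theta \qquad \qquad (\theta \leq \theta_0). $$
If $\theta \geq \theta_0$, then $\phi_1 = \theta_0$ and $z^2 \dot\beta = C(\theta_0)/\cos\theta \geq 2k^2/(3\cos\theta_0)$, which suffices. If $\theta \leq \theta_0$, then
$$ k \dot\beta \geq \sin\theta \left( \frac{\cos\theta + \cos^2\theta_0}{1 + \cos\theta} - \frac{\cos\theta}{3} \right) \geq \sin\theta \cdot \frac{\cos^2\theta_0}{2\cos\theta}. $$
Indeed, the last inequality is affine in $\cos^2\theta_0 \in [0, \cos^2\theta]$, and it holds at both endpoints. Hence $z^2 \dot\beta \geq c z^3/2$. On the other hand, $\sin\phi_1 = c z^2 \leq \sin^2\theta / k \leq \sin\theta$, and so $\sin\phi_1 \tan\phi_1 \leq c z^3$.
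\end{proof}

\begin{lemma} \label{lem_E}
Let $H(\phi) = c \int_\phi^{\theta_0} d\tau / \cos\tau$. For all $\theta, \phi \in (0,\theta_0]$,
$$ E(\theta) - H(\phi) + \frac{c \tan^2\theta}{\sin\phi} \geq 1. $$
\end{lemma}

\begin{proof}
The $\theta$-derivative of the left-hand side is $2c \cos^{-3}\theta \, (\sin\theta / \sin\phi - 1)$, so the minimum is attained at $\theta = \phi$. Since $\sec \cdot \tan$ is a primitive of $2\sec^3 - \sec$, we have $E(\phi) - H(\phi) = 1 - c\sin\phi/\cos^2\phi$. Thus the minimum equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_mod}]
Let $s(v) = \ell(S \cap [e^v, \infty)) \in [0,\ell]$. This is a Lipschitz function, with derivative $-1_S(e^v)$ almost everywhere. Define
$$ m(s,z) = \int_s^\ell \min\left\{ \frac{c}{\sqrt{1 - e^{-2\tau}}}, \frac{1}{z^2} \right\} d\tau, \qquad a(v,z) = a_0(z) - m(s(v), z), $$
and consider the vector field
$$ X = \beta(z) \nabla y - a(v,z) \nabla F. $$
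The function $m$ is bounded and $C^1$-smooth, so $a$ is bounded and locally Lipschitz. Near a regular point of the nodal set we have $\beta = k - C(\theta_0)\sqrt{1 + f^2/y^2}$ and
$$ a \nabla F = \left( C(\theta_0) \frac{f}{y} \sqrt{1 + \frac{f^2}{y^2}} - (\ell - s) \frac{f |f|}{y^2} \right) \nabla f. $$
Therefore $X$ is locally Lipschitz in all of $M_*$. As $v$ is a submersion, the chain rule for $s(v)$ applies almost everywhere. Using $\beta' |\nabla z|^2 \geq \beta' \eta^2$ and $\beta < k$, we obtain
\begin{equation} \label{eq_divX}
\div X \geq \beta D - (1+K) k y + F \cdot \mathcal P,
\end{equation}
where
$$ \mathcal P = \beta' \eta^2 + z (z\beta' - a_z) \eta + a + (k - \beta) z - z^2 a_v. $$

We claim that $\mathcal P \geq 1_S(F)$. Define $\phi \in [0,\theta_0]$ by $\cos\phi = e^{-s(v)}$, and put
$$ \phi_2 = \max\{\phi, \phi_1\}, \qquad L = \log \frac{\cos\phi}{\cos\phi_2}, \qquad x = \min\left\{ \frac{c z^2}{\sin\phi}, 1 \right\}, $$
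with $x = 1$ if $\phi = 0$. The minimum in the definition of $m$ equals $z^{-2}$ on an initial interval of length $L$. Hence
$$ m = H(\phi_2) + \frac{L}{z^2}, \qquad m_z = -\frac{2L}{z^3}, \qquad -z^2 a_v = x \cdot 1_S(F). $$
By (\ref{eq_id}), the coefficient of $\eta$ in $\mathcal P$ is $2(1+z^2)\beta' - 2L/z^2$. Minimizing over $\eta$ and using (\ref{eq_id}) again, we find
\begin{equation} \label{eq_P}
\mathcal P \geq E(\theta) - H(\phi_2) + L \left( 2 + \frac{1}{z^2} - \frac{L}{z^4 \beta'} \right) + x \cdot 1_S(F).
\end{equation}
Lemma \ref{lem_beta} gives $0 \leq L \leq -\log\cos\phi_1 \leq z^2(1+z^2)\beta'$, so the term containing $L$ is non-negative. Next, we have $E(\theta) - H(\phi_2) \geq 1 - x$. For $\theta \leq \theta_0$ this is Lemma \ref{lem_E}, because $x = cz^2/\sin\phi_2$. For $\theta > \theta_0$ both sides vanish. Thus $\mathcal P \geq 1 - x + x 1_S(F) \geq 1_S(F)$, as claimed.

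\medskip From (\ref{eq_divX}) and Lemma \ref{lem_div} with $G = M$,
$$ \int_{\{ F \in S \}} F + \int_{M_*} \beta D \leq (1+K) k \int_M y. $$
Since $\beta D \geq 0$, this proves (\ref{eq_main}).

\medskip If equality holds with $K = 0$, then $D = 0$ on $M_*$. By (\ref{eq_boch}), the only entry of the Hessian that can be non-zero there is $f_{11}$, and so $f_{11} = -f$. Hence $\nabla(y^2 + f^2) = 0$ on $M_*$. The same is trivially true at critical points, so $y^2 + f^2$ is constant. Finally, for $f = \sin(2\pi x_1)$ and $S = [t,1]$, with $\lambda = 4\pi^2$, both sides of (\ref{eq_main}) equal $8\pi\sqrt{1-t^2}$.
\end{proof}

\section{Higher powers of the gradient}
\label{sec_p}

Write $q = p - 2 \geq 1$, so that $\gamma_p = q^2/(q+1)$. Replacing $f$ by $-f$, it suffices to consider positive levels. On $Z_t$ we have $y = tz$ and $\langle \nabla y, N \rangle = t(\eta + z^2)$. Hence (\ref{eq_der}) yields, for almost every $t > 0$,
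$$ \psi_p'(t) - \frac{\gamma_p}{t} \psi_p(t) = q t^q \int_{Z_t} z^{q-1} \left( \eta + \frac{z^2}{q+1} - \frac{1}{q} \right). $$
By Lemma \ref{lem_ac} and Sard's lemma, the monotonicity in Theorem \ref{thm_p} follows from the next proposition.

\begin{proposition} \label{prop_flux}
Let $d = \max\{n-1, 8\}$ and assume $K \leq 4/d$. For every regular value $t \in (0, \sup f)$,
$$ \int_{Z_t} z^{q-1} \left( \eta + \frac{z^2}{q+1} - \frac{1}{q} \right) < 0. $$
\end{proposition}

\begin{proof}
The model is now the eigenfunction $w e^w$ on the line with weight $e^{-2w}$. On $\{ f \geq t \}$ define $w = w(v) \geq q$ by $w e^w = q e^q f / t$. Then $dw/dv = w/(w+1)$, and $w = q$ on $Z_t$. Put
$$ z_* = 1 + \frac1w, \qquad \xi = \frac{z}{z_*}, \qquad \tilde\eta = \eta + \frac{z^2}{(w+1)^2}, \qquad \Theta_0 = z^{q-1} \left( \frac{z^2}{w+1} - \frac1w \right), $$
$$ \omega = \frac{q - 2 - 2w}{(w+1)^2}, \qquad \qquad \delta = \frac{4}{d z_*}. $$
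We have $\div(f^2 \nabla z) = f(D - Ky)$. By (\ref{eq_kato}) and the inequality $(\eta + z^2 + 1 - 2z^2/z_*)^2 \geq 0$,
\begin{equation} \label{eq_sub}
\div(f^2 \nabla z) \geq \frac{f^2}{d z} \left[ (\eta + z^2 + 1)^2 - 4z^2 \right] \geq \delta f^2 z \left( \eta + \frac{z^2}{w+1} - \frac1w \right).
\end{equation}
Also, since $f^2 N = f \nabla f / z$,
\begin{equation} \label{eq_N}
\div(f^2 N) = f^2 \left( z - \frac{1 + \eta}{z} \right).
\end{equation}

Let $\chi = \chi(v) > 0$ solve $\chi_v = (\omega - \delta)\chi$, and consider
$$ X = f^2 \chi \left( z^{q-1} \nabla z + \Theta N \right), \qquad \qquad \Theta = A z^{q+1} - B z^j, $$
where $j \geq 1$ and the functions $A(v), B(v)$ are specified below. The coefficient of $\nabla y$ in $X$ is $f \chi z^{q-1} \geq 0$. The coefficient of $\nabla f$ is $f\chi(\Theta/z - z^q)$, which is bounded on $\{ f \geq t \}$. Thus Lemma \ref{lem_div} is applicable. From (\ref{eq_sub}), (\ref{eq_N}) and $|\nabla z|^2 \geq \eta^2$,
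\begin{equation} \label{eq_Q}
\frac{\div X}{f^2 \chi} \geq \mathcal Q - \delta z (\Theta - \Theta_0),
\end{equation}
where
\begin{align*}
\mathcal Q = {} & (q-1) z^{q-2} \eta^2 + \left[ (\omega + qA) z^q - (j-1) B z^{j-1} \right] \eta \\
& + \left[ A_v + (\omega+1) A \right] z^{q+2} - \left[ B_v + (\omega+1) B \right] z^{j+1} - A z^q + B z^{j-1}.
\end{align*}
We shall arrange that $\Theta \geq \Theta_0$, and that the right-hand side of (\ref{eq_Q}) is non-negative, and positive wherever $\xi \neq 1$.

\medskip {\it The case $q \geq 2$.} Take $j = q-1$, $A = 1/(w+1)$ and $B = 1/w$, so that $\Theta = \Theta_0$. Then
$$ \omega + qA = \frac{2(q-1) + (q-2)w}{(w+1)^2}, \qquad A_v + (\omega+1)A = \frac{q - 1 + (q-2)w + w^3}{(w+1)^4}, $$
$$ B_v + (\omega+1)B + A = \frac{2w^2 + q - 2}{w(w+1)^2}. $$
Comparing coefficients, we get
$$ \mathcal Q = z^{q-2} \left[ (q-1) \tilde\eta^2 + \frac{q-2}{w} \tilde\eta (\xi^2 - 1) + \frac1w (\xi^2 - 1)^2 \right]. $$
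This quadratic form in $(\tilde\eta, \xi^2 - 1)$ is positive definite, since $(q-2)^2 < 4(q-1)q \leq 4(q-1)w$. The bound $d \geq 8$ was not used in this case.

\medskip {\it The case $1 \leq q < 2$.} Take
$$ j = 1, \qquad A = \frac{q + 2w}{q(w+1)^2}, \qquad B = \frac{2 z_*^{q-2}}{q w}. $$
Then
$$ \omega + qA = \frac{2(q-1)}{(w+1)^2}, \qquad A_v + (\omega+1)A = \frac{q(q-1) + w^2(2w + q - 2)}{q(w+1)^4}, $$
$$ B_v + (\omega+1)B = \frac{w(w-1)}{(w+1)^2} B. $$
Let $T = (2-q)\xi^{q+2} + q\xi^q - 2\xi^2$, which is non-negative by the weighted arithmetic-geometric mean inequality. Substitution gives
$$ \mathcal Q = (q-1) z^{q-2} \tilde\eta^2 + \frac{z_*^{q-2}}{q w^2} \left[ 2w (\xi^q - 1)(\xi^2 - 1) - T \right], $$
$$ \delta z (\Theta - \Theta_0) = \frac{z_*^{q-2}}{q w^2} \cdot \frac{4(w+1)}{d} \, T \geq 0. $$
Since $d \geq 8$ and $w \geq 1$, we have $1 + 4(w+1)/d \leq 2w$. The right-hand side of (\ref{eq_Q}) is therefore at least
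$$ \frac{2 z_*^{q-2}}{q w} \left[ (\xi^q - 1)(\xi^2 - 1) - T \right] = \frac{2 z_*^{q-2}}{q w} \left[ (q-1)\xi^{q+2} + \xi^2 + 1 - (q+1)\xi^q \right]. $$
By the same mean inequality, this is non-negative and vanishes only for $\xi = 1$.

\medskip In both cases $\div X \geq 0$. Near a maximum point of $f$ we have $z < 1 < z_*$, and almost every point there lies in $M_*$. So $\div X > 0$ on a set of positive measure. Lemma \ref{lem_div} with $G = \{ f > t \}$ now gives $\int_{Z_t} (z^{q-1}\eta + \Theta) < 0$. As $\Theta \geq \Theta_0$ and $w = q$ on $Z_t$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the optimality of $\gamma_p$]
Let $f$ be a zonal harmonic of even degree on the unit sphere $S^n$, positive at the poles, with eigenvalue $\lambda$. Let $\vartheta$ be the polar angle and $\vartheta_1$ the first zero of $f$. Write $f = \varphi(w)$ with $w = \sqrt\lambda(\vartheta_1 - \vartheta)$, normalized so that $\varphi'(0) = 1$. Then
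$$ \varphi'' - b \varphi' + \varphi = 0, \qquad \qquad b = \frac{(n-1)\cot\vartheta}{\sqrt\lambda}. $$
As the degree tends to infinity, $\sqrt\lambda\,\vartheta_1$ tends to the first positive zero of the Bessel function $J_{n/2-1}$, see \cite[Theorem 8.1.2]{Sz}. This zero is $(1 + o(1)) n/2$ as $n \to \infty$, see \cite[Chapter XV]{W}. So if $n \to \infty$ and the degree grows fast enough, then $b \to 2$ locally uniformly in $w$. Consequently $\varphi \to w e^w$ locally in $C^2$.

\medskip In the northern hemisphere $(\varphi^2 + \varphi'^2)' = 2b\varphi'^2 \geq 0$. Hence $|f| \leq 1$ outside the two polar nodal domains, and within each of these $f$ increases towards the pole. For $t = \varphi(w) > 1$, the set $Z_t$ thus consists of two parallels, and $\psi_p(t)$ is a constant multiple of $\varphi'(w)^{q+1} \sin^{n-1}\vartheta$. At $w = q$ we have $\varphi(q) \to q e^q > 1$, and
$$ \frac{t \psi_p'(t)}{\psi_p(t)} = \frac{\varphi}{\varphi'} \left( (q+1) \frac{\varphi''}{\varphi'} - b \right) \longrightarrow \frac{q}{q+1} (q + 2 - 2) = \gamma_p. $$
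This completes the proof of Theorem \ref{thm_p}.
\end{proof}

\section{Concavity}

\begin{proof}[Proof of Proposition \ref{prop_conc}]
(i) The function $f = x_1^3 - \frac{3}{n+3} x_1$ is a spherical harmonic on $S^n$. As a function of $x_1$, it has a non-degenerate local maximum at $x_1 = -(n+3)^{-1/2}$. The corresponding value is $t_0 = 2(n+3)^{-3/2}$, which is less than $\sup f = n/(n+3)$. Hence there is $c_0 > 0$ such that for small $\eps > 0$,
$$ \psi(t_0 - \eps) - \psi(t_0) = \lambda \int_{\{ t_0 - \eps < f < t_0 \}} f \geq c_0 \sqrt\eps. $$
A concave function, on the other hand, is locally Lipschitz in the interior of its domain.

\medskip (ii) Let $W(t) = \int_{\{ f > t \}} y$, so that $W'(t) = -Vol_{n-1}(Z_t)$ almost everywhere. By Lemma \ref{lem_ac}, the function $\psi_3 - tW$ is absolutely continuous, with derivative
$$ \int_{Z_t} \left\langle \nabla y, \frac{\nabla f}{y} \right\rangle - W(t). $$
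Apply Lemma \ref{lem_div} with $X = \nabla y$ and $h = -y$. It shows that this expression is non-decreasing on the set of regular values.
\end{proof}

\section{Manifolds with boundary}
\label{sec_bd}

Let $M$ be compact and connected, possibly with a smooth boundary, and let $\rho > 0$ be a smooth weight. In this section all integrals carry the factor $\rho$. The function $f$ is a non-constant eigenfunction of $\Delta + \langle \nabla \log\rho, \nabla \cdot \rangle$, smooth up to the boundary. Write $\Ric_\rho = \Ric - \nabla^2 \log\rho$. Let $\nu$ be the outer unit normal, and let $\mathrm{II}$ be the second fundamental form of $\partial M$, with the sign that makes it positive for a Euclidean ball.

\begin{theorem}
Assume that $\partial M$ is empty, or that $f$ satisfies the Neumann condition and $\mathrm{II} \geq 0$, or that $f$ satisfies the Dirichlet condition.
\begin{enumerate}
\item[(i)] Inequality (\ref{eq_main}) holds if $\Ric_\rho \geq -K$, provided that in the Dirichlet case $\mathrm{Tr}\,\mathrm{II} + \partial_\nu \log\rho \geq 0$.
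\item[(ii)] For $p \geq 3$, the function (\ref{eq_mono}) has the monotonicity stated in Theorem \ref{thm_p} if $\Ric_\rho \geq 0$, or if $\rho \equiv 1$ and $4\lambda \geq K\max\{n-1,8\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the weighted divergence throughout. The weighted Bochner formula gives (\ref{eq_boch}), which is all that Section \ref{sec_mod} requires. When $\Ric_\rho \geq 0$, inequality (\ref{eq_sub}) is replaced by $\div(f^2 \nabla z) \geq 0$, and the proof of Proposition \ref{prop_flux} applies with $\delta = 0$.

\medskip It remains to check that our fields $b \nabla y + \alpha \nabla f$ have non-positive outward flux through $\partial M \cap M_*$. In the Neumann case $\partial_\nu f = 0$ and $\partial_\nu y = -\mathrm{II}(\nabla f, \nabla f)/y \leq 0$. In the Dirichlet case the set $\{ f \geq t \}$ misses $\partial M$ for $t > 0$, so Lemma \ref{lem_ac} away from the origin and Proposition \ref{prop_flux} are unaffected. For the field of Section \ref{sec_mod}, we have $\alpha = 0$ where $f = 0$. The eigenvalue equation on $\partial M$ gives $\partial_\nu y = -(\mathrm{Tr}\,\mathrm{II} + \partial_\nu \log\rho) \, y \leq 0$.
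\end{proof}

\section{Monotonicity formula for general harmonic functions}

Let $P(x, x') = |S^{n-1}|^{-1} (1 - |x|^2) |x - x'|^{-n}$ be the Poisson kernel of the unit ball, and put
$$ U(s) = \int_{S^{n-1}} P(s e_1, x) \, \mathrm{sgn}(x_1) \, dx \qquad \qquad (0 \leq s < 1). $$
Since $1 - U(s) = 2\int_{\{x_1 < 0\}} P(se_1, x) dx$, the function $U$ extends smoothly to $s = 1$, with $U(1) = 1$ and $U'(1) = \kappa_n$. The harmonic Schwarz lemma \cite[Theorem 6.24]{ABR} states that a harmonic function on the unit ball that is bounded by one and vanishes at the origin is at most $U(|x|)$ at the point $x$.

\begin{proof}[Proof of Theorem \ref{thm_harm}]
We may assume that $t = 0$ and $u(0) \leq 0$. The distributional Laplacian of $u_+$ is $|\nabla u|$ times the Hausdorff measure on $\{ u = 0 \}$. By Green's formula,
$$ I(r) := \int_{\{ u = 0 \} \cap B(0,r)} G_r |\nabla u| = \int_{S^{n-1}} u_+(rx) \, dx. $$
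Fix $s \in (0,1)$. Let $\Omega = \{ x \in S^{n-1} \, ; \, u(srx) > 0 \}$, and set $h(x) = \int_\Omega P(sx, \cdot)$ for $x \in S^{n-1}$. By the symmetry of the Poisson kernel, $I(sr) = \int_{S^{n-1}} u(rx) h(x) dx$.

\medskip Given distinct $x, x' \in S^{n-1}$, let $J$ be the hemisphere of points closer to $x$ than to $x'$. By reflection and the Schwarz lemma,
$$ h(x) - h(x') \leq \int_J \left( P(sx, \cdot) - P(sx', \cdot) \right) = \int_{S^{n-1}} P(sx, \cdot) (1_J - 1_{-J}) \leq U(s). $$
Since $\min h \geq 0$ and $\int u(rx) dx \leq 0$, it follows that
$$ I(sr) \leq \int_{S^{n-1}} u(rx) \left( h(x) - \min h \right) dx \leq U(s) I(r). $$
Iterating, we get $I(sr) \leq U(s^{1/i})^i I(r)$ for every positive integer $i$. Letting $i \to \infty$ gives $I(sr) \leq s^{\kappa_n} I(r)$, which is the asserted monotonicity.

\medskip For the last two assertions take $R = 1$, $t = 0$ and $u(x) = P(x, e_1) - P(x, -e_1)$. The nodal set is $\{ x_1 = 0 \}$ and $I(r) = U(r)$. Thus $r I'(r)/I(r) \to \kappa_n$ as $r \to 1$. On the nodal set, $|\nabla u|$ is a constant multiple of $(1 - |x|^2)(1 + |x|^2)^{-n/2-1}$. Hence the logarithmic derivative of $r \mapsto \int_{\{ u = 0 \} \cap B(0,r)} |\nabla u|$ tends to zero as $r \to 1$.
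\end{proof}

\end{document}
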